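\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{Minimizers of aggregation--diffusion free energies:\\ a short proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedrossian proved that free energies with degenerate diffusion and a radially non-increasing attractive kernel have minimizers of prescribed mass, however fast the kernel decays. We prove the full theorem in about a page, without concentration--compactness, Euler--Lagrange equations or convexity. The main observation is that enlarging a symmetric decreasing density at fixed height never increases its energy per unit mass. This also yields the strict subadditivity inequality that was left unverified in the original paper.
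\end{abstract}

\section{Statement}

For $u\ge0$ on $\R^d$, $d\ge1$, let
\[
\F(u)=S(u)-\tfrac12\W(u),\qquad S(u)=\int\Phi(u)\,dx,\qquad
\W(u)=\iint K(x-y)u(x)u(y)\,dx\,dy .
\]
We call a function \emph{symmetric decreasing} if it is non-negative, radial and non-increasing in $|x|$. Throughout we assume:
\begin{itemize}
\item[(H1)] $K(x)=k(|x|)$ is symmetric decreasing, $k(R)\to0$ as $R\to\infty$, and $K\in L^{p,\infty}_{\rm loc}(\R^d)$ for some $1<p<\infty$.
\item[(H2)] $\Phi:[0,\infty)\to[0,\infty]$ is lower semicontinuous and $\Phi(0)=0$.
\end{itemize}
Put $m=(p+1)/p$ and $q=2p/(2p-1)$, so that $1<q<m<2$. For $M>0$ let
\[
\Y_M=\{u\in L^1\cap L^m:\ u\ge0,\ \|u\|_1=M\},\qquad I_M=\inf_{\Y_M}\F .
\]

Let $B_R$ be the ball of radius $R$ about the origin, and let $\W_R$ be $\W$ with $K$ replaced by $K\one_{B_R}$. Since $k$ is non-increasing,
\begin{equation}\label{split}
\W_R(f)\le\W(f)\le\W_R(f)+k(R)\|f\|_1^2\qquad(0\le f\in L^1).
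\end{equation}
The weak Young (generalized Hardy--Littlewood--Sobolev) inequality \cite[\S4.3]{LL} states that
\begin{equation}\label{young}
\W_R(f)\le C_{p,d}\,\|K\one_{B_R}\|_{L^{p,\infty}}\|f\|_q^2\qquad(0\le f\in L^q).
\end{equation}
H\"older's inequality gives $\|f\|_q^2\le\|f\|_1^{2-m}\|f\|_m^m$. Hence there is $C_0=C_0(p,d)$ with
\begin{equation}\label{hls}
\W_R(f)\le C_0\,\|K\one_{B_R}\|_{L^{p,\infty}}\|f\|_1^{2-m}\|f\|_m^m\qquad(0\le f\in L^1\cap L^m).
\end{equation}
In particular, $\W$ is finite on $\Y_M$. Fix any such $C_0$. Our last standing assumption is the subcriticality condition of \cite{B}:
\begin{itemize}
\item[(H3)] For some $\delta>0$, \quad
$\displaystyle\liminf_{z\to\infty}\frac{\Phi(z)}{z^m}>\kappa:=\tfrac12C_0\|K\one_{B_\delta}\|_{L^{p,\infty}}M^{2-m}$.
\end{itemize}

\begin{theorem}
Let $M>0$ and assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[\rm(a)] If $\chi:=\liminf_{z\to0}\Phi(z)/z^2$ satisfies $2\chi<\|K\|_1\le\infty$, then $I_M<0$.
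\item[\rm(b)] If $I_M<0$, then there is a symmetric decreasing $u\in\Y_M$ with $\F(u)=I_M$.
\end{itemize}
\end{theorem}

This contains Bedrossian's theorem \cite[Theorem 1]{B}, in which $m$ is called $m^\star$. There one assumes $K\in L^{\hat p}(\R^d\setminus B_1)$ for some $\hat p<\infty$, which forces $k(R)\to0$. One also assumes that $\Phi\ge0$ is strictly convex with $\Phi(z)=\chi z^2+o(z^2)$ at $0$, which gives (H2). The two cases of that theorem are (i) $\chi=0$ with $K$ non-trivial, and (ii) $0<2\chi<\|K\|_1\le\infty$. In both, $2\chi<\|K\|_1$.

\section{Previous work and what is new}

The difficulty is that a minimizing sequence may lose mass at infinity. Lions \cite{Lions} showed that this is prevented, up to translations, by strict subadditivity:
\begin{equation}\label{sub}
I_M<I_\mu+I_{M-\mu}\qquad(0<\mu<M).
\end{equation}
He verified \eqref{sub} by scaling, either for $\Phi$ of at most quadratic growth or for slowly decaying $K$. Bedrossian \cite{B} treated rapidly decaying kernels, for which he could not verify \eqref{sub}. He combined Lions' concentration--compactness lemma with rearrangement and a gluing argument showing that $I_M$ is strictly decreasing in $M$. The condition $2\chi<\|K\|_1$ is sharp for quadratic $\Phi$ \cite{B,BDF}.

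The later proofs known to me cover special cases; see \cite[\S2.3]{CCY} for a survey. Kaib \cite{Kaib} avoids concentration--compactness when $\Phi$ is a power and $K\in C^2\cap W^{1,1}\cap L^\infty$ is strictly decreasing. Adapting \cite{CCP}, he minimizes on balls and controls the support through the Euler--Lagrange equation. He also treats powers below $2$. For homogeneous $\Phi$ and $K$ there is a concentration--compactness proof in \cite{CHMV}, and an elementary proof by rearrangement in \cite[\S5]{CDP}.

What is new here is the proof, and specifically its use of the inequality
\begin{equation}\label{key}
\F\big(u(\cdot/t)\big)\le t^d\,\F(u)\qquad\text{for $t\ge1$ and symmetric decreasing $u\in L^1\cap L^m$.}
\end{equation}
The classical scaling argument would deduce this from the pointwise bound $t^dK(th)\ge K(h)$ for $t\ge1$. No non-trivial integrable kernel satisfies that bound. But for symmetric decreasing $u$, inequality \eqref{key} needs only $K\ge0$. To my knowledge it has not been used for this problem. As by-products, convexity of $\Phi$ and the $L^{\hat p}$ condition are not needed, and \eqref{sub} turns out to be true (Section~\ref{sec:sub}).

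The other ideas are known. The monotonicity in the Lemma below is a special case of Anderson's theorem \cite{A}. Step~1 is the spreading argument of \cite{B}, applied to an indicator function as in \cite{BDF}. The use of Helly's theorem and a radial majorant in Step~3 goes back to Lieb \cite{Lieb}; see also \cite{LO}. All three are proved below.

Besides \eqref{young}, which is already needed to state the theorem, we quote only two textbook results.
\begin{itemize}
\item \emph{Riesz's inequality} \cite[\S3.3 and Theorem 3.7]{LL}. The symmetric decreasing rearrangement $u^*$ of $u$ is equimeasurable with $u$, and $\W(u^*)\ge\W(u)$. Thus $u\in\Y_M$ implies $u^*\in\Y_M$ and $\F(u^*)\le\F(u)$.
\item \emph{Helly's theorem.} A pointwise bounded sequence of non-increasing functions on $(0,\infty)$ has a pointwise convergent subsequence.
\end{itemize}

\section{Proof of the theorem}

Write $u_t(x)=u(x/t)$ and $A_u(h)=\int u(x)u(x+h)\,dx$. Changing variables gives
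\begin{equation}\label{scale}
\|u_t\|_1=t^d\|u\|_1,\qquad S(u_t)=t^dS(u),\qquad \W(u_t)=t^d\int K(h)\,A_u(h/t)\,dh .
\end{equation}

\begin{lemma}
If $u\in L^1$ is symmetric decreasing, then $A_u(h/t)$ is non-decreasing in $t>0$ for each $h$. Consequently \eqref{key} holds.
\end{lemma}

\begin{proof}
We have $A_u(h)=\int_0^\infty\!\int_0^\infty\big|\{u>a\}\cap(\{u>b\}-h)\big|\,da\,db$, and the two level sets are balls about the origin. Each line parallel to $h$ meets these balls in concentric, possibly empty, intervals. The overlap of two such intervals can only shrink as one of them slides away. This proves the first claim. By \eqref{scale}, it gives $\W(u_t)\ge t^d\W(u)$ for $t\ge1$, and hence \eqref{key}.
\end{proof}

\noindent\textbf{Step 1: negative energy.}
Let $B$ be the ball of volume $M$ about the origin, and let $z=t^{-d}$. Then $z\one_{tB}\in\Y_M$, and by \eqref{scale},
\[
\frac{\F(z\one_{tB})}{z}=M\,\frac{\Phi(z)}{z^2}-\frac12\int K(h)\,\big|B\cap(B-h/t)\big|\,dh .
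\]
As $t\to\infty$, the integral tends to $M\|K\|_1$ by monotone convergence. Under the hypothesis of (a), the right side therefore has lower limit $M(\chi-\frac12\|K\|_1)<0$. This proves (a).

\medskip
\noindent\textbf{Step 2: a bounded minimizing sequence.}
By (H3) there are $b>\kappa$ and $z_0>0$ such that $\Phi(z)\ge bz^m$ for $z\ge z_0$. Since $\Phi\ge0$, we get $\Phi(z)\ge bz^m-bz_0^{m-1}z$ for all $z\ge0$. Using \eqref{split} and \eqref{hls} with $R=\delta$,
\[
\F(u)\ge(b-\kappa)\|u\|_m^m-bz_0^{m-1}M-\tfrac12k(\delta)M^2\qquad(u\in\Y_M).
\]
So $I_M>-\infty$, and minimizing sequences are bounded in $L^m$. Assume now that $I_M<0$. By Riesz's inequality, we may choose a minimizing sequence $(u_n)$ of symmetric decreasing functions.

\medskip
\noindent\textbf{Step 3: passing to the limit.}
Monotonicity gives $u_n(x)^s\,|B_{|x|}|\le\|u_n\|_s^s$ for $s=1$ and $s=m$. Hence, with $C$ independent of $n$,
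\[
u_n(x)\le g(x):=C\min\{|x|^{-d},\,|x|^{-d/m}\}.
\]
By Helly's theorem, a subsequence converges at every $x\ne0$ to a symmetric decreasing function $u$. By Fatou's lemma, $u\in L^m$, $\|u\|_1\le M$ and $S(u)\le\liminf S(u_n)$.

Since $1<q<m$, we have $g\in L^q$. So $\W_R(g)<\infty$ for every $R$ by \eqref{young}, and dominated convergence gives $\W_R(u_n)\to\W_R(u)$. By \eqref{split},
\[
\F(u)\le S(u)-\tfrac12\W_R(u)\le\liminf_{n\to\infty}\big(S(u_n)-\tfrac12\W_R(u_n)\big)\le I_M+\tfrac12k(R)M^2 .
\]
Letting $R\to\infty$ gives $\F(u)\le I_M<0$. In particular, $\|u\|_1>0$.

\medskip
\noindent\textbf{Step 4: no mass is lost.}
Define $t\ge1$ by $t^d\|u\|_1=M$. Then $u_t\in\Y_M$, so by \eqref{key},
\[
I_M\le\F(u_t)\le t^d\F(u)\le t^dI_M .
\]
Since $-\infty<I_M<0$, this forces $t=1$. Thus $u\in\Y_M$ and $\F(u)=I_M$, which proves (b). \qed

\section{Comparison with the original proof}

Both proofs use negativity of $I_M$, the $L^m$ bound and Riesz's inequality. Beyond these, \cite{B} needs:
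\begin{enumerate}
\item a gluing lemma giving strict monotonicity of $I_M$;
\item Lions' concentration--compactness lemma;
\item an argument excluding vanishing;
\item an argument excluding dichotomy, which splits the interaction energy into six terms;
\item the passage from tightness to a minimizer, which uses convexity and is quoted from \cite{Lions}.
\end{enumerate}
The Lemma and Steps~3 and~4 replace all five. Unlike \cite{Kaib}, we use no auxiliary problem on balls, no Euler--Lagrange equation and no regularity of $K$ or $\Phi$.

The proof in \cite{B} also gives strong $L^1$ convergence of the subsequence. Ours does too: since $\|u_n\|_1=\|u\|_1$, dominated convergence gives $\|u_n-u\|_1=2\int(u-u_n)_+\to0$.

\section{A by-product: strict subadditivity}\label{sec:sub}

This section is not needed for the theorem.

\begin{corollary}
Assume {\rm(H1)--(H3)} and $I_M<0$. Then $I_\mu>\frac{\mu}{M}I_M$ for $0<\mu<M$. In particular, \eqref{sub} holds.
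\end{corollary}

\begin{proof}
Suppose that $I_\mu\le\frac\mu MI_M$. Then $I_\mu<0$, and (H3) holds at mass $\mu$ because $m<2$. So the theorem gives a symmetric decreasing minimizer $u\in\Y_\mu$. With $t^d=M/\mu>1$,
\[
I_M\le\F(u_t)\le t^d\F(u)=t^dI_\mu\le I_M .
\]
Equality holds throughout, so \eqref{scale} gives $\int K(h)\,[A_u(h/t)-A_u(h)]\,dh=0$. The bracket is non-negative by the Lemma. Since $I_M<0$, the kernel is non-trivial, and hence positive on some ball $B_\rho$. Therefore $A_u(h/t)=A_u(h)$ for almost every $h\in B_\rho$.

Since $\int A_u=\mu^2$, the function $A_u$ is finite almost everywhere. Discarding countably many null sets, we find $h\ne0$ with $A_u(h/t^j)=A_u(h)<\infty$ for all $j\ge1$. As $u$ is continuous almost everywhere, Fatou's lemma with $j\to\infty$ gives $\|u\|_2^2\le A_u(h)$. Then
\[
\|u-u(\cdot+h)\|_2^2=2\|u\|_2^2-2A_u(h)\le0 .
\]
So $u$ is periodic and integrable, and therefore zero. This contradicts $\mu>0$. Adding the resulting inequalities for $\mu$ and $M-\mu$ gives \eqref{sub}.
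\end{proof}

\end{document}
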